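# Mixing Gains Little: Constant and Exact Bounds on the Price of Purity

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who contracts with a team of agents, and cannot observe their efforts, may earn more from a mixed equilibrium than from any pure one. The largest ratio between the two utilities is the *price of purity*. Babaioff, Feldman, and Nisan bounded it by the number of agents for two families of technologies, the submodular and the anonymous. The submodular bound was later reduced to $O(1)$. We first show that for submodular technologies the price of purity is at most $9/8$, which is within $5\%$ of the best possible bound. Second, we prove a constant bound of $4$ for anonymous technologies, and a lower bound of $1.298$. Third, we determine the worst case exactly for OR technologies and for two-agent technologies: in both families it is $8-4\sqrt3\approx1.0718$. These results allow arbitrary costs. Finally, we find the exact worst case for anonymous OR technologies with identical costs, which Babaioff et al. left open.

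## 1. Introduction

We begin with what is known about mixed strategies in team contracts, and then describe our results.

### 1.1 Background: The Price of Purity

In the combinatorial agency model (Babaioff, Feldman, & Nisan, 2006), each of $n$ agents privately chooses whether to work. A *technology* maps the set of working agents to the probability that a project succeeds. The principal promises each agent a payment upon success, and selects an equilibrium of the resulting game.

Babaioff, Feldman, and Nisan (2010) discovered that the principal may strictly prefer a mixed equilibrium, and introduced the price of purity (POP) to measure the advantage. Their main general bound (Theorem 5.5) is $POP\le n$ for anonymous technologies and for technologies with decreasing returns to scale (DRS, or submodular), when costs are identical. They have better bounds for two agents and for anonymous OR technologies. The largest ratio they found was $1.0233$. They conjectured that one constant bounds the POP of all technologies, and their simulations pointed to a two-agent OR technology as the worst case.

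Dütting, Ezra, Feldman, and Kesselheim (2025) showed that the POP is unbounded in general, already with four agents. They also proved an $O(1)$ bound for submodular and XOS technologies. Their proof rescales the payments at a constant-factor loss, and it applies even to combinatorial actions and coarse correlated equilibria. For subadditive technologies the worst case is $\Theta(\sqrt n)$ (Dütting et al., 2025; Ezra, Feldman, Molina, & Schlesinger, 2026). These results do not tell us whether mixing among substitutes is worth a few percent or a large factor. Nor do they cover anonymous technologies, which need not be subadditive.

The closest work in technique is that of Dütting, Li, Talgam-Cohen, and Wu (2026), who study a different ratio: the principal's gain from concealing a random state of the world. By dismissing agents separately in each state, they obtain a tight bound of $4/3$ for submodular technologies. For a single agent their tight bound is $9/8$.

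### 1.2 This Paper: Constant and Exact Bounds

The table summarizes our results on the supremum of the POP over each family. The earlier bounds of Babaioff et al. assume identical costs. Ours allow arbitrary costs, except in the last row.

| Family | Earlier upper bound | This paper |
|---|---|---|
| DRS | $n$, later $O(1)$ | between $8-4\sqrt3$ and $9/8$ |
| Anonymous | $n$ | between $1.298$ and $4$ |
| Two agents | $2$ | exactly $8-4\sqrt3$ |
| OR | as for DRS | exactly $8-4\sqrt3$ |
| Anonymous OR, identical costs | $1.154\ldots$ when $\delta=1-\gamma$ | exactly $\kappa\approx1.024$, over all $\gamma,\delta$ |

For DRS technologies (Section 4.1) we draw a team from the mixed profile and dismiss the agents whose contribution is too small. The square-root thresholds we use come from Dütting, Ezra, Feldman, and Kesselheim (2023). Dismissal after a random draw, and a loss of the form $x(1-x)$, appear in Dütting et al. (2026). The additional ingredient here is Lemma 4.3. It shows that an agent whose marginal contribution fluctuates accounts for more of the team's value than his average contribution suggests. This surplus pays for the dismissals.

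For anonymous technologies (Section 4.2) we reduce the problem to an inequality about binomial averages of an increasing sequence. For OR technologies (Section 4.3) we compare the mixed profile with a minimal team that is at least as likely to succeed.

## 2. Model and Preliminaries

Let $N$ be a set of $n$ agents. Effort costs agent $i$ an amount $c_i>0$. The success function $t:2^N\to(0,1]$ is strictly increasing, and success is worth $v>0$ to the principal. The marginal contribution of $i$ at $S$ is $\Delta_i(S)=t(S\cup\{i\})-t(S\setminus\{i\})$.

In a mixed profile $q\in[0,1]^n$, agent $i$ works with probability $q_i$, independently of the others. Let $R$ be the random set of working agents and let $S(q)=\{i:q_i>0\}$. Put $t(q)=\mathbb E\,t(R)$ and $\Delta_i(q)=\mathbb E\,\Delta_i(R)$. The cheapest contract that makes $q$ a Nash equilibrium pays $c_i/\Delta_i(q)$ upon success to each $i\in S(q)$, and nothing to the others (Babaioff et al., 2010, Section 2). The principal's utility is therefore
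$$u(q,v)=t(q)\Big(v-\sum_{i\in S(q)}\frac{c_i}{\Delta_i(q)}\Big).$$
We identify a pure profile with its set of working agents.

**Definition 2.1** *The price of purity of $(t,\vec c)$ is*
$$POP(t,\vec c)=\sup_{v>0}\frac{\sup_q u(q,v)}{\max_{S\subseteq N}u(S,v)}.$$

Scaling $v$ and all costs by one factor scales all utilities by that factor. In upper bound proofs we may therefore fix $v$ and $q$, assume that **the best pure utility is $1$**, and bound $U=u(q,v)$. Write
$$f=vt,\qquad M_i(S)=v\Delta_i(S),\qquad F=\mathbb E f(R),\qquad d_i=\mathbb E M_i(R),\qquad A=\sum_{i\in S(q)}\frac{c_i}{d_i}.$$
Then $U=F(1-A)$, and
$$f(S)\Big(1-\sum_{i\in S}\frac{c_i}{M_i(S)}\Big)\le1\qquad\text{for all }S\subseteq N.\tag{1}$$

### 2.1 Families of Technologies

A success function exhibits *DRS* if $\Delta_i(S)\ge\Delta_i(T)$ whenever $S\subseteq T$. It is *anonymous* if $t(S)$ depends only on $|S|$.

In an *OR technology*, agent $i$ completes his own task with probability $\delta_i$ if he works and $\gamma_i$ if he does not, where $0<\gamma_i<\delta_i<1$. The tasks are independent, and one completed task suffices. Thus $t(S)=1-\Phi_S$, where
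$$\Phi_S=\Phi_\emptyset\prod_{i\in S}r_i,\qquad \Phi_\emptyset=\prod_{i\in N}(1-\gamma_i),\qquad r_i=\frac{1-\delta_i}{1-\gamma_i}.$$
Every choice of $\Phi_\emptyset,r_1,\dots,r_n\in(0,1)$ arises in this way. OR technologies exhibit DRS.

## 3. Example: A Cheap Agent Should Sometimes Shirk

An agent whose effort is nearly free may be asked to shirk occasionally, because this makes an expensive colleague easier to motivate.

**Example 3.1** *Take a two-agent OR technology with*
$$\delta_1=\sqrt3-1,\qquad\delta_2=\tfrac23,\qquad v=\tfrac32,\qquad c_1=\delta_1e,\quad\text{where } e=\tfrac{2-\sqrt3}{2},$$
*and let $\gamma_1,\gamma_2,c_2$ tend to $0$. In the limit the empty team gives utility $0$, and the teams $\{1\}$, $\{2\}$ and $\{1,2\}$ give*
$$(\sqrt3-1)\big(\tfrac32-e\big)=1,\qquad \tfrac23\cdot\tfrac32=1,\qquad\Big(1-\tfrac{2-\sqrt3}{3}\Big)\big(\tfrac32-3e\big)=1.$$
*Now let $q_1=1$ and $q_2=(3-\sqrt3)/2$. Agent 2 fails with probability $1/\sqrt3$, so agent 1 is paid $\sqrt3\,e$. The principal's utility tends to*
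$$\Big(1-\tfrac{2-\sqrt3}{\sqrt3}\Big)\big(\tfrac32-\sqrt3\,e\big)=8-4\sqrt3=1.0717\ldots$$

## 4. Bounding the Gain from Mixing

We treat DRS technologies first, then anonymous ones, and then the families for which we have exact answers.

### 4.1 POP for DRS Technologies

**Theorem 4.1** *If $t$ exhibits DRS, then $POP(t,\vec c)\le9/8$ for every cost vector $\vec c$.*

The proof uses three lemmas. The first bounds the value of an arbitrary team.

**Lemma 4.2** *If $t$ exhibits DRS and (1) holds, then every $S\subseteq N$ satisfies*
$$f(S)\le1+\sum_{i\in S}\min\Big\{\sqrt{c_if(S)},\ \frac{c_if(S)}{M_i(S)}\Big\}.$$

*Proof:* Let $\theta_i=\sqrt{c_if(S)}$, so that the $i$-th summand is $\mu_i=\theta_i^2/\max\{\theta_i,M_i(S)\}$. Starting from $S$, remove one at a time any agent $i$ whose marginal value $M_i$ at the current set is below $\theta_i$. Let $T$ be the set at which this process stops.

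Marginal values only grow during the process. A removed agent therefore has $M_i(S)<\theta_i$, and his removal loses less than $\theta_i=\mu_i$. A remaining agent has $M_i(T)\ge\max\{\theta_i,M_i(S)\}$, so $c_if(T)/M_i(T)\le\mu_i$. Applying (1) to $T$ gives
$$1\ge f(T)-\sum_{i\in T}\mu_i\ge f(S)-\sum_{i\in S}\mu_i.\qquad\square$$

For $p\in(0,1]$ and a positive random variable $M$ with finitely many values, define the *share*
$$s(p,M)=\int_0^\infty\frac{p\Pr[M>y]}{1-p+p\Pr[M>y]}\,dy,$$
where $0/0=0$. The denominator is at most $1$, so $s(p,M)\ge p\,\mathbb EM$. The next lemma thus strengthens the standard inequality $\sum_iq_id_i\le F$.

**Lemma 4.3** *If $t$ exhibits DRS, then $\sum_{i\in S(q)}s(q_i,M_i(R))\le F$.*

*Proof:* Let $R_1,R_2,\dots$ be independent copies of $R$. Let $n_i\in\{0,1,\dots,\infty\}$ be the length of the initial run of copies that contain $i$. Let $Z_i$ be the largest value of $M_i(R_l)$ in this run, with $Z_i=0$ if $n_i=0$.

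Order the members of $R_1$ by non-increasing $n_i$, and let $P_i$ be the set of predecessors of $i$. Every copy in the run of $i$ contains $P_i$, so $M_i(P_i)\ge Z_i$ by DRS. Hence
$$f(R_1)\ge\sum_{i\in R_1}M_i(P_i)\ge\sum_{i\in S(q)} Z_i.$$
For $y\ge0$, we have $Z_i>y$ exactly when a copy with $i\in R_l$ and $M_i(R_l)>y$ occurs before any copy with $i\notin R_l$. In a single copy these two events are disjoint. Their probabilities are $q_i\Pr[M_i(R)>y]$ and $1-q_i$, since $M_i(R)$ is independent of whether $i\in R$. So $\Pr[Z_i>y]$ is the integrand that defines the share, and $\mathbb EZ_i=s(q_i,M_i(R))$. Taking expectations proves the lemma. $\square$

The third lemma concerns a single agent. It is proved in Appendix A.

**Lemma 4.4** *Let $M>0$ and $B\ge0$ be random variables with finitely many values, not necessarily independent. Let $d=\mathbb EM$, $0<c\le d$ and $0<p\le1$. Then*
$$p\,\mathbb E\min\Big\{\sqrt{c(B+M)},\ \frac{c(B+M)}M\Big\}\le\frac89\cdot\frac cd\,(\mathbb EB+pd)+\frac19\,s(p,M).$$

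*Proof of Theorem 4.1:* We may assume $U>0$, so $c_i<d_i$ for all $i\in S(q)$. For such an $i$, put $B=f(R\setminus\{i\})$ and $M=M_i(R)$. This pair is independent of the event $i\in R$, and on that event $f(R)=B+M$. Also $\mathbb EB+q_id_i=F$.

Apply Lemma 4.2 to $R$ and take expectations. Lemmas 4.4 and 4.3 then give
$$F\le1+\sum_{i\in S(q)}\Big(\frac89\cdot\frac{c_i}{d_i}F+\frac19s(q_i,M_i(R))\Big)\le1+\frac89AF+\frac19F.$$
Therefore $U=F(1-A)\le9/8$. $\square$

By Example 3.1, no constant below $8-4\sqrt3$ can replace $9/8$. The ratio of these two numbers is less than $1.05$.

### 4.2 POP for Anonymous Technologies

An anonymous technology may alternate between increasing and decreasing returns, so the argument above does not apply to it. The conjectured constant bound nevertheless holds for this family. The proof is in Appendix B.

**Theorem 4.5** *If $t$ is anonymous, then $POP(t,\vec c)\le4$ for every cost vector $\vec c$. There are anonymous technologies with identical costs whose POP exceeds $1.298$.*

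In particular, some anonymous technologies have a larger POP than every DRS technology.

### 4.3 POP for OR Technologies and for Two Agents

Among OR technologies with arbitrary costs, two agents do give the worst case. The next two theorems are proved in Appendix C.

**Theorem 4.6** *The supremum of $POP(t,\vec c)$ over all OR technologies, with any number of agents and any costs, is $8-4\sqrt3$. The supremum over all two-agent technologies, with any costs, is the same.*

**Theorem 4.7** *The supremum of the POP over OR technologies with identical parameters $\gamma,\delta$ and identical costs, with any number of agents, is*
$$\kappa=\sup_{0<r\le\phi<1}\frac{(1-\phi^2)(2+r-2r^2/\phi)}{(1-r^2)(2-r)}.$$
*It is approached with two agents.*

Taking $r=1/8$ and $\phi=1/5$ gives $\kappa\ge1.024$. Numerical maximization gives $\kappa\approx1.02404$, a value that the proofs do not use.

## 5. Conclusions and Open Problems

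When the agents are substitutes, a principal who insists on a pure equilibrium keeps at least $8/9$ of the optimal utility, whatever the size of the team. For anonymous technologies the principal keeps at least a quarter.

We have not determined the exact constant for either of these two families. We conjecture that our lower bounds are the answers: $8-4\sqrt3$ for DRS technologies, and $\max_{\lambda>0}(1+\lambda)(1-e^{-\lambda})/\lambda\approx1.2984$ for anonymous ones. Example 3.1 uses unequal costs, so for DRS technologies with identical costs our results place the worst case only in $[\kappa,9/8]$. It would also be interesting to know whether $9/8$ remains valid for correlated equilibria or for agents with more than two actions.

## Appendix A. DRS Technologies

*Proof of Lemma 4.4:* Both sides are homogeneous of degree one in $(c,B,M)$, so assume $pd=8/9$. Write $s=s(p,M)$, and recall that $s\ge pd=8/9$. The right-hand side is now $pc(\mathbb EB+8/9)+s/9$. Define
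$$\psi(x)=\begin{cases}1/4,&0\le x\le1/2,\\ x(1-x),&1/2\le x\le1,\\0,&x\ge1.\end{cases}$$
This function is concave on $[0,1]$. With $z=\sqrt{c(B+M)}$, we claim that
$$\min\{z,z^2/M\}\le cB+c\min\{M,1\}+\psi(M).\tag{2}$$
If $M\ge1$, then $z^2/M\le cB+c$, as required. If $M<1$, the claim reads $\min\{z,z^2/M\}-z^2\le\psi(M)$. For $M\le1/2$ it follows from $z-z^2\le1/4$. For $1/2<M<1$, use $z^2/M-z^2\le M-M^2$ when $z\le M$, and $z-z^2\le M-M^2$ when $z\ge M$.

Let $\mu=\mathbb E\min\{M,1\}$. By (2), it suffices to prove
$$p\,\mathbb E\psi(M)+pc\,(\mu-8/9)\le s/9.\tag{3}$$

*Case 1: $\mu\ge8/9$.* Jensen's inequality, applied to $\min\{M,1\}$, gives $\mathbb E\psi(M)\le\mu(1-\mu)\le d(1-\mu)$. Since $c\le d$, the left side of (3) is at most $pd/9\le s/9$.

*Case 2: $\mu<8/9$.* It suffices to show $9p\,\mathbb E\psi(M)\le s$. Put
$$a(y)=p\Pr[M\le y],\qquad a=a(1),\qquad I=\int_0^1a(y)\,dy=p\,\mathbb E(1-M)^+.$$
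We have $a>0$ because $\mu<1$. We have $a<1$ because otherwise $p=1$ and $M\le1$ almost surely, which gives $\mu=d=8/9$. Let $J=\min\{I,a/2\}$. Jensen's inequality, conditional on $M\le1$, gives
$$p\,\mathbb E\psi(M)\le a\,\psi(1-I/a)=J-J^2/a.$$
If $J\le1/9$, then $9(J-J^2/a)\le9J(1-J)\le8/9\le s$, and we are done.

Suppose instead that $w=J-1/9>0$. Let $g(y)=p\Pr[M>y]$. Then $\int_0^\infty g=8/9$, $g(y)\le1-a(y)$, and $s=\int_0^\infty g(y)/(1-a(y))\,dy$. For $y\ge1$ the integrand is at least $g(y)/(1-a)$. For $y<1$,
$$\frac{g(y)}{1-a}-\frac{g(y)}{1-a(y)}=\frac{g(y)}{1-a(y)}\cdot\frac{a-a(y)}{1-a}\le\frac{a-a(y)}{1-a}.$$
Integrating, we obtain
$$s\ge\frac{8/9-(a-I)}{1-a}=1+\frac{I-1/9}{1-a}\ge1+\frac w{1-a}.$$
Finally, $9J^2-4w=(3J-2/3)^2\ge0$, and $\frac1{1-a}+\frac4a\ge9$ by the Cauchy–Schwarz inequality. Hence
$$s+\frac{9J^2}a\ge1+w\Big(\frac1{1-a}+\frac4a\Big)\ge1+9w=9J.$$
Thus $s\ge9(J-J^2/a)\ge9p\,\mathbb E\psi(M)$. $\square$

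## Appendix B. Anonymous Technologies

### B.1 Two Lemmas on Increasing Sequences

In this subsection $0<x_0<\dots<x_m$, where $m\ge1$, and $\eta_k=x_k-x_{k-1}$. We assume that for some $\varepsilon,\Lambda>0$,
$$x_k(\eta_k-\varepsilon)\le\Lambda\,\eta_k(1-x_k)\qquad(1\le k\le m).\tag{4}$$
In particular, $\eta_k<\varepsilon$ whenever $x_k>1$.

**Lemma B.1** *Suppose $x_b>9/4$, and let $\rho_y=x_y-x_b+\varepsilon(b-y)$. Then for every integer $0\le a<b$,*
$$\sum_{y=a}^{b-1}\big(b-y-\tfrac12\big)\rho_y>0.$$

*Proof:* Put $\tau=x_b$, $z_y=\tau-x_y$, $G_k=z_a^2-z_k^2$ and $\varphi(x)=(2\tau-x)(1-x)$. For $a<k\le b$, the numbers
$$\chi_k=\frac{G_k}{x_k(2\tau-x_k)}=1-\frac{x_a(2\tau-x_a)}{x_k(2\tau-x_k)}$$
are positive and increasing. Since $\rho_k-\rho_{k-1}=\eta_k-\varepsilon$, multiplying (4) by $G_k/x_k$ gives
$$G_k(\rho_k-\rho_{k-1})\le\Lambda\,\chi_k\,\eta_k\,\varphi(x_k).$$
Let $j$ be the first index above $a$ with $x_j>1$. Then $\varphi(x_k)$ is non-negative for $a<k<j$ and negative for $j\le k\le b$. Moreover, $\varphi$ decreases on $[0,\tau]$. Therefore
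$$\sum_{k=a+1}^bG_k(\rho_k-\rho_{k-1})\le\Lambda\chi_j\sum_{k=a+1}^b\eta_k\varphi(x_k)\le\Lambda\chi_j\int_{x_a}^\tau\varphi<0.$$
The last inequality is clear if $x_a\ge1$. Otherwise the integral is at most $\int_0^\tau\varphi=\tau^2(3/2-2\tau/3)$, which is negative since $\tau>9/4$. Summing by parts, with $G_a=\rho_b=0$, we get
$$\sum_{y=a}^{b-1}\rho_y(z_y^2-z_{y+1}^2)>0.\tag{5}$$
For $y\le b$, let $\lambda_y=\varepsilon(b-y)=z_y+\rho_y$ and $w_y=\lambda_y+z_y$. The $w_y$ are non-negative and decreasing. Using $\rho_y\rho_{y+1}\le(\rho_y^2+\rho_{y+1}^2)/2$,
$$\sum_{y=a}^{b-1}\rho_y(\rho_yw_y-\rho_{y+1}w_{y+1})\ge\frac12\sum_{y=a}^{b-1}(\rho_y^2w_y-\rho_{y+1}^2w_{y+1})=\frac12\rho_a^2w_a\ge0.$$
Since $\rho_yw_y=\lambda_y^2-z_y^2$, adding this to (5) gives $\sum_{y=a}^{b-1}\rho_y(\lambda_y^2-\lambda_{y+1}^2)>0$. The lemma follows because $\lambda_y^2-\lambda_{y+1}^2=2\varepsilon^2(b-y-\frac12)$. $\square$

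**Lemma B.2** *Let $Y\sim\mathrm{Bin}(m,p)$ with $0<p<1$. If (4) holds with $\varepsilon=\mathrm{Cov}(Y,x_Y)/\mathrm{Var}(Y)$, then $\varepsilon\le1$ and $\mathbb Ex_Y<3$.*

*Proof:* Let $X\sim\mathrm{Bin}(m-1,p)$. Each of the $m$ trials in $Y$ has covariance $p(1-p)\,\mathbb E\eta_{X+1}$ with $x_Y$, so
$$\mathrm{Cov}(Y,x_Y)/\mathrm{Var}(Y)=\mathbb E\,\eta_{X+1}.\tag{6}$$
Some $k$ therefore has $\eta_k\ge\varepsilon$. By (4), $x_k\le1$, and so $\varepsilon\le\eta_k\le x_k\le1$.

Let $\nu=mp$ and $b=\lfloor\nu+\frac12\rfloor$. We claim that $x_b\le9/4$. Suppose not, and define $\rho_y$ as in Lemma B.1. The choice of $\varepsilon$ gives
$$\sum_{y=0}^m\Pr[Y=y]\,(\nu-y)\,\rho_y=0.\tag{7}$$
The term $y=b$ vanishes. Each term with $y>b$ is positive, because $y>\nu$ and all increments after $b$ are below $\varepsilon$. For $0\le y<b$, consider
$$h_y=\Pr[Y=y]\cdot\frac{\nu-y}{b-\frac12-y}.$$
Both factors are positive and non-decreasing in $y$: the first because $y<\nu$, and the second because $\nu\ge b-\frac12$. Hence, if $b\ge1$, the part of (7) with $y<b$ is a nonzero, non-negative combination of the sums in Lemma B.1, and so it is positive. Since $m\ge1$, some index differs from $b$. This contradicts (7) and proves the claim.

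Now let $L(y)=\frac94+\varepsilon(y-b)$ and $\ell=L(\nu)\in[\frac74,\frac{11}4]$. By (4), $x_y\le\max\{1,x_{y-1}+\varepsilon\}$, so by induction $0<x_y\le L(y)$ for all $y\ge b$. For $y<b$ we have $(x_y-L(y))L(y)\le x_y^2/4\le81/64$. Since $x_Y-L(Y)$ is uncorrelated with $Y$,
$$(\mathbb Ex_Y-\ell)\,\ell=\mathbb E\big[(x_Y-L(Y))L(Y)\big]\le\tfrac{81}{64}\Pr[Y<b].$$
If $b>\nu$, then $\ell\le9/4$, and $\mathbb Ex_Y\le\ell+81/(64\ell)\le45/16<3$.

Otherwise $b=\lfloor\nu\rfloor$. Every median of a binomial variable lies between the floor and the ceiling of its mean (Kaas & Buhrman, 1980), so $\Pr[Y<b]\le1/2$. Then $\mathbb Ex_Y\le\ell+81/(128\ell)\le\frac{11}4+\frac{81}{352}<3$. $\square$

### B.2 The Upper Bound

*Proof of the first part of Theorem 4.5:* Assume $U>0$. Let $f_k$ be the value of $f$ on sets of size $k$, let $D_k=f_k-f_{k-1}$, and let $C=\sum_{i\in S(q)}c_i$. We may assume $S(q)\neq\emptyset$. Applying (1) to subsets of $S(q)$ gives
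$$f_k(D_k-C)\le D_k\qquad(1\le k\le|S(q)|).\tag{8}$$
Choose $i\in S(q)$ with the largest $d_i$, and let $K=1+|R\setminus\{i\}|$. Then $d_i=\mathbb ED_K$, $A\ge C/d_i$ and $F\le\mathbb Ef_K$. Thus
$$U\le\mathbb Ef_K\cdot\Big(1-\frac C{\mathbb ED_K}\Big).\tag{9}$$

We next make $K$ a shifted binomial variable, by an argument in the style of Hoeffding (1956). Vary the probabilities $q_j\in[0,1]$, for $j\in S(q)\setminus\{i\}$, keeping this index set and the value $\mathbb Ef_K$ fixed. Over this compact set, maximize lexicographically the triple
$$\Big(\mathbb ED_K,\ \sum_jq_j,\ \sum_{j<l}q_jq_l\Big).$$
This does not decrease the right side of (9).

Suppose that the maximizer has two unequal coordinates $q_j,q_l\in(0,1)$. With the other coordinates fixed, $\mathbb Ef_K$ and all three objectives are affine in the pair $(q_j+q_l,\ q_jq_l)$. As $q_j\ne q_l$, this pair can move freely in a neighborhood of its value. It can therefore move in both directions along a line on which $\mathbb Ef_K$ is constant. By maximality, all three objectives are constant on that line. This is impossible, since the last two determine the pair.

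So all fractional coordinates are equal, and we may take $K=k_0+1+X$ in (9). Here $X\sim\mathrm{Bin}(m-1,p)$ with $m\ge1$ and $0<p<1$, and $0\le k_0\le|S(q)|-m$.

Let $D=\mathbb ED_K$ and $g=1-C/D\in(0,1)$. Put $x_y=gf_{k_0+y}$ for $0\le y\le m$, and $\varepsilon=gD=\mathbb E\eta_{X+1}$. Since $gC=(1-g)\varepsilon$, multiplying (8) by $g^2$ gives $x_k(\eta_k-(1-g)\varepsilon)\le g\eta_k$. This is (4) with $\Lambda=g/(1-g)$. By the identity (6), Lemma B.2 applies, and
$$U\le\mathbb Ex_{X+1}=\mathbb Ex_Y+(1-p)\varepsilon<3+1.\qquad\square$$

### B.3 The Lower Bound

*Proof of the second part of Theorem 4.5:* Fix $C>0$ and an integer $m>\lambda>0$, and let $H_j=1+\frac12+\dots+\frac1j$. Take $n=n_0+m$ agents, each with cost $C/n_0$, and set
$$f_k=\frac{k+1}{n_0^2}\quad(0\le k<n_0),\qquad f_{n_0-1+j}=Cj+H_j\quad(1\le j\le m+1).$$
With $v=f_n$ and $t=f/v$, this is an anonymous technology.

Let $n_0\to\infty$. Teams smaller than $n_0$ give utility at most $1/n_0$. The utility of a team of size $n_0-1+j$ tends to
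$$(Cj+H_j)\Big(1-\frac C{C+1/j}\Big)=\frac{Cj+H_j}{Cj+1}.$$
Now let $n_0$ agents work surely, and let each of the other $m$ work with probability $\lambda/m$. Each of these $m$ agents has $d_i\ge C$, so their total contribution to $A$ tends to $0$. With $J=1+\mathrm{Bin}(m,\lambda/m)$, the utility of this profile tends to
$$(C\,\mathbb EJ+\mathbb EH_J)\cdot\frac{\mathbb E[1/J]}{C+\mathbb E[1/J]}.$$
As $C\to\infty$, the best pure utility tends to $1$ and the mixed utility tends to $\mathbb EJ\cdot\mathbb E[1/J]$. As $m\to\infty$, the latter tends to $(1+\lambda)(1-e^{-\lambda})/\lambda$. At $\lambda=1.8$ this exceeds $1.298$. $\square$

## Appendix C. OR Technologies

### C.1 Comparison with a Minimal Team

Fix an OR technology and a profile $q$ with $U>1$, where the best pure utility is $1$. Put
$$e_i=\frac{c_i}{1-r_i},\qquad\phi_i=1-q_i(1-r_i)\in[r_i,1],\qquad\Phi=\Phi_\emptyset\prod_i\phi_i,\qquad E=\sum_{i\in S(q)}e_i\phi_i.$$
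Since $\Delta_i(q)=(1-r_i)\Phi/\phi_i$, we have $U=(1-\Phi)(v-E/\Phi)$. In the same way, a team $S\subseteq S(q)$ gives utility $(1-\Phi_S)(v-E_S/\Phi_S)$, where $E_S=\sum_{i\in S}e_ir_i\le E$.

Let $h(x)=vx-x/(1-x)$, which is strictly concave on $[0,1)$. The conditions $U>1$ and $u(S,v)\le1$ become
$$h(\Phi)>E,\qquad h(\Phi_S)\le E_S\quad\text{for }S\subseteq S(q).\tag{10}$$
The zeros of $h$ are $0$ and $\zeta=1-1/v$. The equation $h(x)=E$ therefore has two roots $b,a$ with $0<b<\Phi<a<\zeta$. They solve $vx^2-(v-1+E)x+E=0$, so
$$ab=E/v,\qquad(1-a)(1-b)=1/v,\qquad\zeta=a+b-ab.$$
By the AM–GM inequality,
$$U=v+E-v\Phi-\frac E\Phi\le(\sqrt v-\sqrt E)^2=1+\frac{(\sqrt a-\sqrt b)^2}{(1-a)(1-b)}.\tag{11}$$

Let $S$ be an inclusion-minimal subset of $S(q)$ with $\Phi_S\le\Phi$, and let $k=|S|$. Such a set exists because $\Phi_{S(q)}\le\Phi$.

**Lemma C.1** *We have $k\ge2$ and $\zeta\le(b/a)^{k-1}$.*

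*Proof:* The set $S$ is nonempty since $\Phi<\Phi_\emptyset$. If $S=\{i\}$, its payment is $e_i/\Phi_\emptyset\le e_i\phi_i/\Phi\le E/\Phi$, and its success probability is at least that of $q$. Then $u(S,v)\ge U>1$, a contradiction. Hence $k\ge2$.

By (10), $\Phi_S\le b$. For $i\in S$, minimality gives $\Phi_{S\setminus\{i\}}>\Phi$, and then (10) gives $\Phi_{S\setminus\{i\}}\ge a$. Let $w_i=e_ir_i/E_S$, so that $\sum_{i\in S}w_i=1$. By (10) and concavity,
$$h(\Phi_{S\setminus\{i\}})\le(1-w_i)E\le h\big((1-w_i)a+w_i\zeta\big).$$
Since $h$ is strictly decreasing on $[a,1)$,
$$\Phi_{S\setminus\{i\}}\ge(1-w_i)a+w_i\zeta\ge a^{1-w_i}\zeta^{w_i}.$$
Multiplying over $i\in S$ gives $a^{k-1}\zeta\le\Phi_\emptyset\Phi_S^{k-1}\le b^{k-1}$. $\square$

### C.2 Arbitrary Costs

*Proof of Theorem 4.6:* Example 3.1 gives both lower bounds.

For OR technologies, Lemma C.1 gives $a+b-ab\le b/a$, that is, $a^2(1-b)\le b(1-a)$. In terms of $x=a/(1-a)$ and $y=b/(1-b)$, this says $y\ge x^2/(1+x)$. Consequently
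$$\frac{\sqrt a-\sqrt b}{\sqrt{(1-a)(1-b)}}=\sqrt{x(1+y)}-\sqrt{y(1+x)}\le\sqrt{x^2+\frac x{1+x}}-x,\tag{12}$$
because the middle expression decreases in $y$. Let $\sigma=2-\sqrt3$, and note that $1-\sqrt{2\sigma}=\sigma$. By the AM–GM inequality,
$$\frac x{1+x}-2\sigma x=1+2\sigma-\Big(\frac1{1+x}+2\sigma(1+x)\Big)\le(1-\sqrt{2\sigma})^2=\sigma^2.$$
So the right side of (12) is at most $\sigma$, and (11) gives $U\le1+\sigma^2=8-4\sqrt3$.

Now take any two-agent technology, and let $\iota=t(\{1\})+t(\{2\})-t(\{1,2\})-t(\emptyset)$. If $\iota\le0$, then $t$ is supermodular, and its POP is $1$ for all costs (Babaioff et al., 2010, Theorem 4.2). If $\iota>0$, set
$$\Psi=\frac{\Delta_1(\emptyset)\Delta_2(\emptyset)}\iota,\qquad r_1=1-\frac\iota{\Delta_2(\emptyset)},\qquad r_2=1-\frac\iota{\Delta_1(\emptyset)},\qquad W=t(\emptyset)+\Psi.$$
Strict monotonicity gives $r_1,r_2\in(0,1)$, and substitution gives $t(S)=W-\Psi\prod_{i\in S}r_i$. Thus $t/W$ is an OR technology. Replacing $(t,v)$ by $(t/W,vW)$ changes no utility, so the same bound applies. $\square$

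### C.3 Anonymous OR with Identical Costs

*Proof of Theorem 4.7:* Here $r_i=r$ and $e_i=e$ for all $i$.

For the lower bound, take two agents with $e=1$ and $v=(2+r)/r^2$, and let $\Phi_\emptyset\to1$. In the limit the empty team gives $0$, and every nonempty team gives $(1-r^2)(2-r)/r^2$. The profile with $\phi_1=\phi_2=\phi$ gives $(1-\phi^2)(2+r-2r^2/\phi)/r^2$. The ratio is the expression that defines $\kappa$.

For the upper bound, assume $U>1$ and use the notation of Section C.1.

*Case 1: $k=2$.* Write $\Phi=\Phi_\emptyset\phi^2$, so that $r^2\le\phi^2<r$. Two distinct agents $i,j\in S(q)$ satisfy $\phi_i+\phi_j\ge2\sqrt{\phi_i\phi_j}\ge2\phi$. With $z=1/\Phi_\emptyset>1$, the total payment under $q$ is therefore at least $2ez/\phi$. Teams of one and two agents are paid $P_1=ez$ and $P_2=2ez/r$ in total, and
$$\frac{2ez}\phi=\lambda P_1+(1-\lambda)P_2,\qquad\text{where }\lambda=\frac{2(\phi-r)}{\phi(2-r)}\in[0,1].$$
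Pure utilities are at most $1$, so $v-P_j\le z/(z-r^j)$ for $j=1,2$. Hence
$$U\le(z-\phi^2)\Big(\frac\lambda{z-r}+\frac{1-\lambda}{z-r^2}\Big)=1+\frac1{z-r}\Big[\lambda(r-\phi^2)-(1-\lambda)(\phi^2-r^2)\frac{z-r}{z-r^2}\Big].$$
The bracket is positive since $U>1$. Both it and $1/(z-r)$ are non-increasing in $z$, so we may replace $z$ by $1$. This gives
$$U\le\frac{(1-\phi^2)(1+\lambda r)}{1-r^2}=\frac{(1-\phi^2)(2+r-2r^2/\phi)}{(1-r^2)(2-r)}\le\kappa.$$

*Case 2: $k\ge3$.* Let $\theta=\sqrt{b/a}<1$. Lemma C.1 gives $a<\zeta\le\theta^4$, and so
$$\theta^4\ge\zeta=a\big(1+\theta^2(1-a)\big)\ge a(1+\theta^2-\theta^6).$$
By (11),
$$U-1\le\frac{a(1-\theta)^2}{1-\zeta}\le\frac{\theta^4(1-\theta)}{(1+\theta+\theta^2+\theta^3)(1+\theta^2-\theta^6)}\le\frac{\theta^3(1-\theta)}{3.6\,(1+\theta^2-\theta^6)}.$$
The last step uses $\theta^2\ge1.3\theta-0.423$ and $\theta^3\ge1.3\theta-0.571$, which hold for all $\theta\ge0$.

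The function $\theta^3(1-\theta)$ increases up to $\theta=3/4$, where it equals $27/256$, and then decreases. Outside $[0.5,0.9]$ it is at most $0.0729$, so there $U-1<0.021$. On $[0.5,0.9]$ we have $\theta^2-\theta^6\ge0.234$, since this function is concave in $\theta^2$ and the bound holds at both ends. There
$$U-1\le\frac{27/256}{3.6\cdot1.234}<0.024.$$
In both ranges $U<1.024\le\kappa$. $\square$
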